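\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tE}{\widetilde{E}}

\title{Well-Defined Jellyfish Algorithms with One Generator\\ and the Affine $E$ Subfactor Planar Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
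\maketitle

\begin{abstract}
We determine exactly when the jellyfish algorithm is well defined for an unshaded planar algebra with one generator $S$, a quadratic relation with $\tr(S^2)\neq0$, and an arbitrary one-strand jellyfish relation. We assume no unitarity, semisimplicity, braiding, or bound on the index. The principal graphs that occur are $D_{2m}$, $E_6$, $E_8$, $A_{\infty,\infty}$, $D_\infty$, and affine $E_6$, $E_7$, $E_8$. One skein-theoretic argument proves consistency in all cases. This extends Molander's theorem for affine $E_7$, and gives presentations for the two graphs that remained in the Kuperberg program at index 4.
\end{abstract}

\section{Introduction}

The standard invariant of a subfactor can be described by diagrams, in the form of a subfactor planar algebra \cite{Jon99}. Its two basic invariants are the index and the principal graph. If the checkerboard shading is omitted from the axioms, one obtains an \textbf{unshaded subfactor planar algebra}. Morrison, Peters, and Snyder \cite{MPS10} proposed studying these objects through their skein theory.

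\medskip
\noindent\textbf{The Kuperberg Program:} Describe each planar algebra of interest by generators and relations, and derive its properties from that description.
\medskip

A presentation raises two questions about closed diagrams. The first is whether each of them can be evaluated to a number. The \textbf{jellyfish algorithm} \cite{Big10,BPMS12} does this for a large class of presentations. The second is whether that number is well defined, or equivalently whether the relations are consistent. This is usually settled by finding the generator inside a planar algebra that is already known to exist.

Below index 4, consistency was proved from the relations for $D_{2m}$ in \cite{MPS10}. Bigelow \cite{Big10} gave presentations for $E_6$ and $E_8$, but his proofs rely on the existence of those subfactors. At index 4 the principal graphs were classified by Popa \cite{Pop94}. Molander treated affine $A$ in \cite{Mol24} and affine $D$ in her thesis \cite{Mol25}. In \cite{Mol26} she gave a presentation for affine $E_7$ and proved directly that its jellyfish algorithm is well defined. She expressed the hope that this could be done for other planar algebras with a good braided structure. The graphs affine $E_6$ and affine $E_8$ are not covered by these works.

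In this paper, we settle the consistency question for the whole class of presentations to which \cite{Mol26} belongs. Take one generator $S$ with $2n$ legs that is killed by caps, is a rotational eigenvector, and satisfies $S^2=aS+bf^{(n)}$ with $\tr(S^2)\ne0$. Take any complex loop value, and any relation that rewrites a strand drawn above $S$ as a combination of trains. We prove the following.
\begin{itemize}
\item The jellyfish algorithm is well defined if and only if the parameters appear in Table \ref{table} and the jellyfish relation is, up to a sign and a negligible term, a braiding relation (Theorem \ref{thm:necessary}).
\item For each row of the table, the braided presentation is complete. It has no negligible elements, it has the stated principal graph, and it is a subfactor planar algebra at the unitary values of the parameters (Theorem \ref{thm:sufficient}).
\item There are exactly two unshaded subfactor planar algebras with principal graph affine $E_6$ and exactly one with principal graph affine $E_8$, and we present all three (Corollary \ref{cor:affineE}).
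\end{itemize}
The main theorems of \cite{Mol26} are the case $n=4$ with loop value 2. The rows $E_6$ and $E_8$ show that Bigelow's relations are consistent without assuming that the subfactors exist. The list of unitary examples is the one expected from the classification at index at most 4, and twisted forms of the binary polyhedral groups are also familiar \cite{BN11}. What is new is the affine $E_6$ and $E_8$ skein theory, the uniform consistency proof, and the converse, which has no positivity hypothesis. We do not treat shaded two-strand relations, such as the one for the extended Haagerup subfactor.

As in \cite{Mol26}, the main difficulty is to show that two boxes may be floated to the top in either order. Molander does this by evaluating closed diagrams. We first determine the structure of trains before any jellyfish relation is imposed, and then show that the obstruction lies in spaces that vanish. This step is a skein-theoretic form of the way twists are used to test commutativity of an algebra in \cite{KO02}; see also \cite{Big10}. The proof that the jellyfish relation must be a braiding relation adapts Ocneanu's triple point obstruction, in the rotational form due to Jones, Snyder, and Penneys \cite{Jon12,Sny13,Pen15}, to a setting without positivity.

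Section \ref{sec:background} fixes conventions. Section \ref{sec:trains} proves results on trains that hold for all parameters. Section \ref{sec:sufficient} shows that the relations in Table \ref{table} are sufficient, and Section \ref{sec:necessary} shows that they are necessary.

\section{Background}\label{sec:background}

\subsection{Planar Algebras}

All planar algebras are unshaded and defined over $\C$; see \cite{Mol26} for the axioms. An element of $\cP_k$ has $2k$ endpoints. We draw it with its star at the top and its endpoints hanging down, numbered from left to right.

Suppose $x$ has $k+l$ endpoints and $y$ has $l+m$. The product $xy$ is formed by placing them side by side and joining the last $l$ endpoints of $x$ to the first $l$ of $y$ by nested arcs. We call the first $k$ endpoints of $x$ its \textbf{front} and the last $l$ its \textbf{back}. Let $X$ denote a single strand. Then $x\otimes X$ has a new arc between the front and the back, and $X\otimes x$ has a new arc running above $x$ from the first position to the last.

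A \textbf{cup} is a strand of a diagram that connects two consecutive endpoints. Applying a \textbf{cap} means joining two consecutive endpoints. For $x\in\cP_k$, the middle cap gives the partial trace $E(x)$, and $\tr=E^k$. Joining the first and last endpoints above $x$ gives the left partial trace $E^\ell(x)$. We say $x$ is \textbf{uncappable} if all $2k-1$ caps kill it, and \textbf{U.C.C.S.} if also $E^\ell(x)=0$. The \textbf{click} $\cF$ carries the first endpoint above $x$ to the last position.

If $\cP_0=\C$, then $x$ is \textbf{negligible} if $\tr(xy)=0$ for all $y$. When $\cP$ is spherical, the negligible elements form a planar ideal. A \textbf{subfactor planar algebra} is one that is evaluable, spherical, and positive definite.

Write the loop value as $\delta=q+q^{-1}$. Let $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, and let $\qb{j}{k}_q$ be the corresponding binomial coefficient, with the subscript $q$ usually omitted. For $q\neq\pm1$, let $h$ be the multiplicative order of $q^2$. Then $[k]=0$ exactly when $h$ is finite and divides $k$. For $q=\pm1$ we have $[k]=q^{k-1}k$.

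The Jones--Wenzl projection $f^{(k)}$ is defined when $[1]\cdots[k]\ne0$. It is killed by the Temperley--Lieb generators $e_1,\dots,e_{k-1}$, and $E(f^{(k)})=E^\ell(f^{(k)})=\frac{[k+1]}{[k]}f^{(k-1)}$. It satisfies \cite{Wen87,FK97,Mor17}
\begin{align}
f^{(k+1)}&=f^{(k)}\otimes X-\frac{[k]}{[k+1]}(f^{(k)}\otimes X)e_k(f^{(k)}\otimes X),\label{eq:wenzl}\\
f^{(k)}&=\sum_{i=0}^{k-1}(-1)^i\frac{[k-i]}{[k]}\,e_i\cdots e_2e_1\,(X\otimes f^{(k-1)}).\label{eq:clasp}
\end{align}

Choose $A$ with $A^2=-q$. The crossing of positions $i$ and $i+1$ in which the left strand passes over is $\sigma_i=A+A^{-1}e_i$. This is the Kauffman bracket, so it is an invariant of framed tangles, and a kink contributes $-A^{\pm3}$. Let $\Sigma_j$ be the braid on $2j$ strands in which the first $j$ pass over the last $j$. Its ends form four groups of $j$ points.

\begin{prop}[Yamada \cite{Yam92}; see {\cite[Section 3]{Haj14}}]\label{prop:yamada}
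Let $G_k$ be the Temperley--Lieb diagram on $2j$ strands with $k$ nested cups and $k$ nested caps in the middle. Modulo diagrams that connect two points of the same group,
\[
\Sigma_j\equiv\sum_{k=0}^jA^{j(j-2k)}\qb{j}{k}_{A^2}G_k .
\]
\end{prop}

The references state this for generic $A$, with $f^{(j)}$ attached to each group. That determines the coefficients of the $G_k$, which are Laurent polynomials, so the statement holds for every $A$.

\subsection{The Principal Graph}

Suppose the idempotents of a planar algebra form a semisimple category. Its \textbf{principal graph} has a vertex for each isomorphism class of minimal idempotents $v$, and $v\otimes X$ is isomorphic to the sum of the neighbors of $v$. The root is the empty diagram $\emptyset$. The dimension of the $k$th box space is the number of closed walks of length $2k$ at the root. We use the standard fact that a finite connected graph of norm less than 2 is an $ADE$ diagram, with norm $2\cos(\pi/h)$ where $h$ is its Coxeter number, and that all its eigenvalues have the form $2\cos(k\pi/h)$ with $0<k<h$ \cite{GHJ89}.

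\subsection{The Jellyfish Algorithm}

Throughout the paper we fix $n\geq1$, $q\in\C^\times$, and $a,b\in\C$ with
\begin{equation}\label{eq:standing}
b\,[1][2]\cdots[n+1]\neq0 .
\end{equation}
We abbreviate
\[
N=2n,\qquad B=b[n+1],\qquad u=q^{n+1},\qquad K=u+u^{-1}=[n+2]-[n].
\]
Let $S$ be a box with $N$ legs. A \textbf{train} \cite{BP14} is a diagram whose $S$-boxes stand in a row along the top edge, stars up and legs down, with no strand passing above a box.

\begin{defn}\label{def:P}
Let $\omega\in\C^\times$ and let $Y$ be a linear combination of trains with $N+2$ endpoints. Define $\cP(\omega,Y)$ to be the planar algebra generated by $S$ with the relations
\begin{enumerate}[label=(\roman*)]
\item (\textbf{bubble}) a closed loop equals $\delta$,
\item (\textbf{caps}) $S$ is U.C.C.S.,
\item (\textbf{click}) $\cF(S)=\omega S$,
\item (\textbf{$S^2$ relation}) $S^2=aS+bf^{(n)}$,
\item (\textbf{jellyfish relation}) $X\otimes S=Y$.
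\end{enumerate}
\end{defn}

These are the hypotheses of the evaluation criterion of \cite[Theorem 3.8]{BPMS12}, in the unshaded form recalled in \cite{Mol26}. Condition \eqref{eq:standing} ensures that $f^{(n)}$ is defined and that $\tr(S^2)=B$ is nonzero.

Every train is a product of Temperley--Lieb diagrams and elements $S\otimes X^{\otimes t}$. Hence, by (v), $X\otimes y$ is a combination of trains whenever $y$ is a train. It follows that trains span $\cP(\omega,Y)$. The \textbf{jellyfish algorithm} rewrites a closed diagram as a combination of trains, and then removes all boxes using (i), (ii), and (iv); see Lemma \ref{lem:reduced}. It is \textbf{well defined} if its output does not depend on any choices and respects the relations. Since each step is an application of a relation, this holds if and only if $\cP(\omega,Y)_0\neq0$.

Let $\Br(S)$ be the element in which a strand runs from endpoint 1 to endpoint $N+2$ by crossing over the legs of $S$.

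\begin{lem}\label{lem:Br}
Suppose $S$ is uncappable. The first cap on $\Br(S)$ gives $(-1)^nuS$, the last gives $(-1)^nu^{-1}S$, and the others give zero. On $X\otimes S$ the same caps give $\cF(S)$, $\cF^{-1}(S)$, and zero.
\end{lem}

\begin{proof}
The first cap on $\Br(S)$ creates a kink and leaves $N-1$ crossings between legs of $S$. Each such crossing acts by $A$, so the total factor is $-A^{N+2}=(-1)^nu$. The last cap is the mirror image. Any other cap slides under the strand and reaches $S$. The claims for $X\otimes S$ hold by isotopy.
\end{proof}

For $\lambda=\pm1$, define the \textbf{braided presentation}
\[
\cB^\lambda=\cP\big(\lambda(-1)^nu,\ \lambda\Br(S)\big).
\]
By Lemma \ref{lem:Br}, the click relation in $\cB^\lambda$ follows from (v) and the uncappability of $S$. So does $E^\ell(S)=0$, because $E^\ell(S)$ is a cap on $\cF(S)$. Molander's planar algebra is $\cB^{1}$ for $(n,q,a,b)=(4,1,1,6)$.

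\section{Results on General Trains}\label{sec:trains}

No jellyfish relation is used in this section. Let $\cT(k,l)$ be the span of trains with $k$ front and $l$ back endpoints, modulo three moves:
\begin{enumerate}[label=(\alph*)]
\item a loop is replaced by $\delta$;
\item a train with a capped box is replaced by zero;
\item if the last $n$ legs of a box are joined to the first $n$ legs of the next box, the pair is replaced by $aS+bf^{(n)}$.
\end{enumerate}
These spaces form a category on which caps and $-\otimes X$ are defined. It maps onto every $\cP(\omega,Y)$. We write $\cT_k=\cT(k,k)$, and for $k\geq n$ we write $S$ for $S\otimes X^{\otimes(k-n)}\in\cT_k$.

\subsection{Closed Trains}

A train is \textbf{reduced} if no move applies to it. Reduced trains span $\cT$. The next lemma goes back to \cite{Big10,BPMS12}.

\begin{lem}\label{lem:reduced}
In a reduced train with $m\geq1$ boxes, only neighboring boxes are joined. The first $n+1$ legs of the first box go to the boundary, and at least $2n+2(m-1)$ legs go to the boundary in total.
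\end{lem}

\begin{proof}
No box is joined to itself, since such a strand would enclose a cap. By planarity, the strands between two neighbors use the last legs of one and the first legs of the other, so there are at most $n-1$ of them. Suppose some strand joins two boxes that are not neighbors, and choose such a pair as close together as possible. A box between them is joined only to its two neighbors, so it has at most $2n-2$ legs, which is false. The remaining claims follow by counting.
\end{proof}

The first part of the next lemma is proved for $n=4$ in \cite{Mol26}.

\begin{lem}\label{lem:tau}
The moves reduce every closed train to a number that does not depend on their order. Thus $\cT_0=\C$. This number is unchanged when the boxes are permuted cyclically.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reduced}, the only reduced closed train is empty. To prove independence we induct on the number of boxes and loops, and compare two possible first moves. They commute unless they involve a common box. If (b) and (c) share a box, the cap kills both $S$ and $f^{(n)}$, so both moves lead to zero. If two moves (c) share a box, they act on $S^3$, and both lead to $aS^2+bS$.

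Now compare a closed train on $m$ boxes with the one obtained by rotating its first box to the end. We may assume there are no loops. If a box is joined to itself, both trains are zero. Otherwise, if $m\le2$, the two trains coincide. If $m\geq3$, the last $m-1$ boxes form a train with $2n$ endpoints, which is not reduced by Lemma \ref{lem:reduced}. We apply the same move (c) to both closed trains and use induction.
\end{proof}

It follows that $\tr(xy)=\tr(yx)$ in $\cT$. It also follows that if $x\in\cT$ is negligible, then any closed train having $x$ as a subtrain is zero. Let $\bT$ be the quotient of $\cT$ by its negligible elements.

\subsection{Idempotents}

Call $v\in\cT_k$ a \textbf{top element} if $ve_i=0$ for all $i<k$ and, when $k\geq n$, also $vSe_i=0$ for all $i<k$.

\begin{lem}\label{lem:absorb}
Let $v\in\cT_k$ be a top element. Let $W$ be the span of $v$ and, when $k\geq n$, of $vS$. Then $W\cT_k\subseteq W$, and $W\cT(k,l)=0$ for $l<k$.
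\end{lem}

\begin{proof}
We have $We_i=0$, and $WS\subseteq W$ by the $S^2$ relation. Let $y\in\cT(k,l)$ be a reduced train with $l\le k$. We induct on its number of boxes. If $y$ has a cup in its front, then $Wy=0$.

Otherwise the front consists of $c$ legs of boxes followed by $k-c$ strands running to the back. The back then contains at most $l-(k-c)\le c$ legs of boxes. If there are no boxes, then $l=k$ and $y$ is the identity. If there are boxes, Lemma \ref{lem:reduced} shows that $c\geq n$ and that the first $n$ endpoints are the first $n$ legs of the first box. So $y=Sy'$, where $y'$ has one box fewer.
\end{proof}

The mirror image of this lemma, for multiplication on the other side, holds as well.

For the rest of this subsection, suppose that
\begin{equation}\label{eq:pr}
a=r-p,\qquad b=pr,\qquad p+r=[n+1].
\end{equation}
Then
\[
P_n=\frac{S+pf^{(n)}}{[n+1]}\qquad\text{and}\qquad Q_n=\frac{rf^{(n)}-S}{[n+1]}
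\]
are orthogonal idempotents with sum $f^{(n)}$. Their traces are $p$ and $r$, and $S$ acts on them by $r$ and $-p$ respectively. Put $P_k=Q_k=f^{(k)}$ for $k<n$. For $k\geq n$, as long as $\tr P_k\neq0$, define
\[
P_{k+1}=P_k\otimes X-\frac{\tr P_{k-1}}{\tr P_k}(P_k\otimes X)e_k(P_k\otimes X).
\]
Define $Q_{k+1}$ in the same way. We call these two sequences the \textbf{arms}, and $k$ the \textbf{depth}. If an arm reaches an element of trace zero, that element is its \textbf{null idempotent}.

Let $\Gamma$ be the tree formed by the path $f^{(0)},\dots,f^{(n-1)}$ and the two arms attached to $f^{(n-1)}$, with the null idempotents omitted.

\begin{lem}\label{lem:graph}
The $P_k$ and $Q_k$ are idempotent top elements. A null idempotent $R$ is negligible and satisfies $E(R)=0$. For each vertex $v$ of $\Gamma$, the idempotent $v\otimes X$ is isomorphic in $\cT$ to the sum of the neighbors of $v$ and of any null idempotent that directly follows $v$. The category $\bT$ is semisimple with principal graph $\Gamma$.
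\end{lem}

\begin{proof}
Since $E(S)=0$, we have $E(P_n)=\frac{p}{[n]}f^{(n-1)}$. We now follow Wenzl's induction. Suppose $E(P_k)=\frac{\tr P_k}{\tr P_{k-1}}P_{k-1}$. Then the term subtracted in the definition of $P_{k+1}$ is an idempotent isomorphic to $P_{k-1}$. Its complement $P_{k+1}$ is killed on both sides by every $e_i$, and $S$ acts on it by $r$. Moreover
\begin{equation}\label{eq:traces}
E(P_{k+1})=\Big(\delta-\frac{\tr P_{k-1}}{\tr P_k}\Big)P_k,\qquad \tr P_{k+1}=\delta\tr P_k-\tr P_{k-1}.
\end{equation}
This continues the induction. The other arm is identical.

By Lemma \ref{lem:absorb} and its mirror image, each of these idempotents has only scalar endomorphisms, and there are no nonzero morphisms between two of them. In particular, one of them is negligible exactly when its trace is zero. The description of $\bT$ follows.
\end{proof}

Two choices in \eqref{eq:pr} will occur:
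\[
\textbf{Type I: }\ p=\frac{[n]}{[2]},\quad r=\frac{[n+2]}{[2]};\qquad\qquad
\textbf{Type II: }\ p=r=\frac{[n+1]}{2},\quad q=\pm1,\quad n\text{ odd}.
\]
In Type I, \eqref{eq:traces} gives
\begin{equation}\label{eq:typeI}
\tr P_{n+1}=0,\qquad \tr Q_{n+1}=K,\qquad \tr Q_{n+2}=[2]K-\frac{[n+2]}{[2]}\quad(\text{if }K\neq0).
\end{equation}
When $q=\pm1$, it gives
\begin{equation}\label{eq:linear}
\tr Q_{n+k}=\pm\frac{(n+2)-k(n-2)}{2}\ \text{ in Type I},\qquad
\tr Q_{n+k}=\pm\frac{(n+1)-k(n-1)}{2}\ \text{ in Type II}.
\end{equation}

\subsection{Exchanging Two Boxes}

For $0\le j\le N$, let $U_j\in\cT_j$ be the train of two boxes joined by $N-j$ strands. Thus $U_n=S^2$, and $U_j=\frac{B}{[j+1]}f^{(j)}$ for $j<n$. Attach $\Sigma_j$ to the $2j$ endpoints of $U_j$ and define
\[
V_j=(-1)^jA^{j(j+2)}\,\Sigma_jU_j,\qquad Z_j=V_j-U_j,\qquad \epsilon_j=(-1)^jq^{j(j+1)},\qquad\epsilon=\epsilon_n .
\]

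\begin{lem}\label{lem:Z}
\begin{enumerate}[label=(\roman*)]
\item $Z_0=0$ and $E(Z_j)=Z_{j-1}$. Every other cap kills $Z_j$.
\item $Z_j-(\epsilon_j-1)U_j$ is a combination of trains that contain a cup.
\item In $\cB^\lambda$, every $Z_j$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A cap that is not in the middle slides through $\Sigma_j$ and caps a box. The middle cap on $\Sigma_jU_j$ joins the first leg of the left box to the last leg of the right box. Removing the kink in this strand gives a factor $-A^{-3}$. The strand passes under the other legs of the left box and over those of the right box, so it can be lifted past the remaining copy of $\Sigma_{j-1}$. Its $2(j-1)$ crossings are then between legs of a single box, and each gives $A^{-1}$. Hence $E(\Sigma_jU_j)=-A^{-2j-1}\Sigma_{j-1}U_{j-1}$, that is, $E(V_j)=V_{j-1}$.

(ii) The identity has coefficient $A^{j^2}$ in $\Sigma_j$, and every other term has a cup.

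(iii) In $\Sigma_NU_N$, use the jellyfish relation to pass each leg of the left box above the right box. This gives $\lambda^NU_N=U_N$. Also $A^{N(N+2)}=\omega^N$, and $\omega^NS=\cF^N(S)=S$. So $Z_N=0$, and the rest follows from (i).
\end{proof}

\begin{lem}\label{lem:zeta}
Let $n<j\le N$ with $[j+1]\neq0$, and let $v\in\cT_j$ be a top element. Then $vZ_j=v\,\zeta_j(S)$, where
\[
\zeta_j(s)=\epsilon u^{j-n}\qb{j}{n}as+\frac{B}{[j+1]}\left(1+\epsilon u^{j-n+1}\qb{j}{n+1}\right).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:absorb}, $v$ kills every train with a cup in its front or in its back. So Proposition \ref{prop:yamada}, with $i=j-k$ and $A^2=-q$, gives
\[
vV_j=\sum_{i=0}^j(-1)^iq^{j(i+1)}\qb{j}{i}\,v\,(U_i\otimes X^{\otimes(j-i)}).
\]
For $i>n$, the train $U_i\otimes X^{\otimes (j-i)}$ factors through fewer than $j$ strands, so $v$ kills it. In particular $vU_j=0$. For $i<n$ it acts on $v$ by $B/[i+1]$, and for $i=n$ by $aS+B/[n+1]$. This gives the term in $\zeta_j$ involving $s$, and the constant term
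\[
\frac{B}{[j+1]}\sum_{i=0}^n(-1)^iq^{j(i+1)}\qb{j+1}{i+1}.
\]
Since $\qb{j+1}{k}=q^k\qb{j}{k}+q^{k-j-1}\qb{j}{k-1}$, the sum telescopes to $1+(-1)^nq^{(j+1)(n+1)}\qb{j}{n+1}$.
\end{proof}

\begin{lem}\label{lem:values}
The following values hold whenever their denominators are nonzero.
\begin{enumerate}[label=(\roman*)]
\item In Type I with $\epsilon=1$, \ $\zeta_{n+1}(r)=uKB\dfrac{[2][n+1]}{[n][n+2]}$.
\item In Type I with $\epsilon=1$, \ $\zeta_{n+2}(-p)=qu^2(q-q^{-1})B\dfrac{[n][n+1]}{[2][n+3]}$.
\item In Type I with $q=\pm1$ and $n$ even, \ $\zeta_{n+3}(-p)=qB\dfrac{n(n+1)}{6(n+4)}$.
\item If $a=0$ and $\epsilon=-1$, then $\zeta_{n+1}=B\dfrac{1-u^2}{[n+2]}$. In Type II, \ $\zeta_{n+2}=-B\dfrac{n+1}{[n+3]}$.
\end{enumerate}
\end{lem}

\begin{proof}
In Type I we have $ar=\frac{KB}{[n][n+1]}$ and $-ap=-\frac{KB}{[n+1][n+2]}$. Part (i) follows from $1+u^2=uK$ and $[n]+[n+2]=[2][n+1]$.

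For (ii), substitution gives
\[
\frac{[2][n+3]}{B}\,\zeta_{n+2}(-p)=[2]\big(1+u^3[n+2]\big)-u^2K[n+3].
\]
Multiplied by $q-q^{-1}$, the right side becomes $(u^2-1)(u^2-q^2)$. This equals $qu^2(q-q^{-1})^2[n][n+1]$, as required. The case $q=\pm1$ follows by continuity of this Laurent polynomial identity.

For (iii), substitution gives $qB\big(-\frac{n+3}{3}+\frac{n^2+5n+8}{2(n+4)}\big)$. Part (iv) is immediate, since $u=1$ and $\epsilon=-1$ in Type II.
\end{proof}

\section{Sufficient Relations for a Well-Defined Jellyfish Algorithm}\label{sec:sufficient}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
$\Gamma$ & $n$ & $q$ & Type & $\lambda$ & Depths of null idempotents\\
\hline
$A_{\infty,\infty}$ & $1$ & $\pm1$ & II & $\pm1$ & none\\
$D_\infty$ & $2$ & $\pm1$ & I & $1$ & $3$\\
$\tE_6$ & $3$ & $\pm1$ & II & $\pm1$ & $5,\ 5$\\
$\tE_7$ & $4$ & $\pm1$ & I & $1$ & $5,\ 7$\\
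$\tE_8$ & $6$ & $\pm1$ & I & $1$ & $7,\ 8$\\
$D_{n+2}$ & even & $h=2n+2$ & I & $\pm1$ & $n+1,\ n+1$\\
$E_6$ & $3$ & $h=12$ & I & $1$ & $4,\ 5$\\
$E_8$ & $5$ & $h=30$ & I & $1$ & $6,\ 7$
\end{tabular}
\caption{The consistent parameters. The Type determines $a$ and $b$ through \eqref{eq:pr}, and $h$ is the order of $q^2$. The sign $\lambda=-1$ is allowed exactly when $a=0$.}
\label{table}
\end{table}

This section is devoted to the following theorem.

\begin{thm}\label{thm:sufficient}
Let $n,q,a,b,\lambda$ be as in a row of Table \ref{table}.
\begin{enumerate}[label=(\roman*)]
\item The jellyfish algorithm for $\cB^\lambda$ is well defined, so $\cB^\lambda_0=\C$.
\item $\cB^\lambda$ is spherical and semisimple, has no nonzero negligible elements, and has principal graph $\Gamma$.
\item If $q=1$ or $q=e^{\pm\pi i/h}$, then $\cB^\lambda$ is a subfactor planar algebra with $S^*=S$.
\end{enumerate}
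\end{thm}

We first check that the tree of Lemma \ref{lem:graph} is the graph named in the table. For $q=\pm1$, this follows from \eqref{eq:typeI} and \eqref{eq:linear}. For $D_{n+2}$ we have $K=0$. For $E_6$ and $E_8$ at $q=e^{\pi i/h}$, the Perron--Frobenius eigenvector of the graph satisfies the same recursion as the traces, so the two agree. The other values of $q$ in these two rows are Galois conjugates of $e^{\pi i/h}$. Note also that $\epsilon=\pm1$ in every row, and that $\epsilon=1$ whenever $a\neq0$.

\subsection{The Jellyfish Algorithm: Order of Two Boxes}

\begin{lem}\label{lem:negligible}
In each row of Table \ref{table}, every $Z_j$ is negligible in $\cT$.
\end{lem}

\begin{proof}
By \eqref{eq:wenzl} and Lemma \ref{lem:graph}, the vector $\mathbf m_k$ of multiplicities of the vertices of $\Gamma$ in $f^{(k)}$ satisfies $\mathbf m_{k+1}=\Gamma\mathbf m_k-\mathbf m_{k-1}$, where $\Gamma$ also denotes the adjacency matrix. In the last three rows, $\mathbf m_{h-1}=0$, because the eigenvalues of $\Gamma$ are roots of the corresponding Chebyshev polynomial. Thus $f^{(h-1)}=0$ in $\bT$ in those rows.

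Let $m_k=\dim f^{(k)}\bT(k,0)$ be the entry of $\mathbf m_k$ at the root. These numbers depend only on the graph, and the recursion gives the classical series below. The three affine $E$ series are the Molien series of the binary polyhedral groups. In the last three rows the sum is over $k\le h-2$; compare \cite{KO02,Big10}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\Gamma&\sum m_kx^k& j\le N\text{ with }m_{2j}\neq0\\
\hline
A_{\infty,\infty}&1/(1-x^2)&0,1,2\\
D_\infty&1/(1-x^4)&0,2,4\\
\tE_6&(1+x^{12})/\big((1-x^6)(1-x^8)\big)&0,3,4,6\\
\tE_7&(1+x^{18})/\big((1-x^8)(1-x^{12})\big)&0,4,6,8\\
\tE_8&(1+x^{30})/\big((1-x^{12})(1-x^{20})\big)&0,6,10,12\\
D_{n+2}&1+x^{2n}&0,n\\
E_6&1+x^6&0,3\\
E_8&1+x^{10}+x^{18}+x^{28}&0,5,9
\end{array}
\]
We have $\epsilon_j=(-1)^j$ in the first five rows, and $q^h=-1$ in the last three. So every $j$ in the last column satisfies either $\epsilon_j=1$, or $j=n$ and $a=0$.

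We now induct on $j$, starting from $Z_0=0$. Suppose $Z_{j-1}=0$ in $\bT$. By Lemma \ref{lem:Z}(i), $Z_j$ is uncappable in $\bT$. Regard it as an element of $\bT(2j,0)$.

If we are in one of the last three rows and $2j\geq h-1$, then attaching $f^{(h-1)}$ to the first $h-1$ endpoints does not change $Z_j$, so $Z_j=0$. In all other cases $f^{(2j)}$ is defined, and Lemma \ref{lem:Z}(ii) gives
\[
Z_j=f^{(2j)}Z_j=(\epsilon_j-1)f^{(2j)}U_j\quad\text{in }\bT .
\]
This is zero if $m_{2j}=0$ or if $\epsilon_j=1$. In the remaining case $j=n$ and $a=0$, so $U_j$ lies in Temperley--Lieb and $f^{(2j)}U_j=0$.
\end{proof}

\subsection{The Jellyfish Algorithm: Respecting the Defining Relations}

\begin{lem}\label{lem:welldefined}
In each row of Table \ref{table}, $\cB^\lambda_0\neq0$.
\end{lem}

\begin{proof}
First let $\lambda=1$. We define a function $J$ on closed diagrams. Let $D$ be a closed diagram with $m$ boxes in a disk $\mathbb D$, and regard each box as an oriented segment carrying $N$ points.
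\begin{enumerate}
\item Leave the boxes on the floor $\mathbb D\times\{0\}$ of the cylinder $\mathbb D\times[0,1]$, and lift the strands slightly. This gives a framed tangle with its ends on the boxes.
\item Slide the boxes along the floor until they stand in a row, carrying the tangle along by an ambient isotopy.
\item Resolve the crossings to obtain a combination of closed trains. Let $J(D)$ be its value from Lemma \ref{lem:tau}.
\end{enumerate}
Dragging each box along an arc beneath the strands, as in \cite{Mol26}, is one way of carrying out step 2.

Two choices in step 2 differ by a loop in the configuration space of $m$ unlabeled framed points in $\mathbb D$. The resulting tangles therefore differ by the $N$-cable of a framed braid, inserted next to the boxes. The framed braid group is generated by the full turn of one box and the exchange of two neighbors.

A full turn consists of $N$ kinks and $N(N-1)$ crossings on the legs of one box. It acts by $A^{\pm N(N+2)}$, and $A^{N(N+2)}=\epsilon^2=1$. An exchange replaces the subtrain $U_N$ by $\Sigma_NU_N=U_N+Z_N$. By Lemmas \ref{lem:tau} and \ref{lem:negligible}, this does not change the value. So $J$ is independent of the choices, and $J(\emptyset)=1$.

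Next we check the relations. The two sides of the jellyfish relation give isotopic framed tangles in step 1, since a strand can be passed over a box lying on the floor. The bubble relation, the vanishing of a capped box, and the $S^2$ relation each take place in a small half-ball resting on the floor. Choose the slide in step 2 to move that half-ball rigidly, and use the same slide for every term of the relation. The relation then becomes move (a), (b), or (c). The remaining relations follow from these, as noted after Lemma \ref{lem:Br}. Thus $J$ descends to $\cB^1_0$.

Now let $\lambda=-1$, so that $a=0$. Give $D$ the checkerboard shading in which the outer region is unshaded. Multiply $J(D)$ by $-1$ for each box whose star lies in a shaded region. The relation $S^2=bf^{(n)}$ removes two stars from the same region, so it is still respected. The jellyfish relation moves one star across one strand, so it acquires the sign $-1$. This gives a nonzero functional on $\cB^{-1}_0$.
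\end{proof}

\subsection{The Leaf Relations}

\begin{lem}\label{lem:leaf}
In each row of Table \ref{table}, the null idempotents are zero in $\cB^\lambda$.
\end{lem}

\begin{proof}
Let $R$ be a null idempotent at depth $d$, with $RS=sR$. Since $Z_d=0$ in $\cB^\lambda$, Lemma \ref{lem:zeta} shows that $R=0$ if $\zeta_d(s)\neq0$.

The same conclusion holds if $d<N$ and $\zeta_{d+1}(s)\neq0$. Indeed, let $\nu=(R\otimes X)e_d(R\otimes X)$. Because $E(R)=0$, we have $\nu e_d=0$, so $\nu$ is a top element with $\nu S=s\nu$. Then $0=\nu Z_{d+1}=\zeta_{d+1}(s)\nu$, and hence $R=E(\nu)=0$.

It remains to apply Lemma \ref{lem:values}.
\begin{itemize}
\item For $D_\infty$, $\tE_7$, $\tE_8$, $E_6$, and $E_8$, we have $K\neq0$, and part (i) kills $P_{n+1}$.
\item For $E_6$ and $E_8$, part (ii) kills $Q_{n+2}$.
\item Part (iii) kills $Q_7$ for $\tE_7$, where $n+3=d$, and $Q_8$ for $\tE_8$, where $n+3=d+1$.
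\item For $\tE_6$, part (iv) kills $P_5$ and $Q_5$.
\item For $D_{n+2}$ we have $a=0$, so $\zeta_j$ does not depend on $s$, and $u^2=-1$. If $\epsilon=-1$, then $\zeta_{n+1}\neq0$ by part (iv). If $\epsilon=1$, then $\zeta_{n+2}\neq0$ by part (ii). In either case $P_{n+1}=Q_{n+1}=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Part (i) is Lemma \ref{lem:welldefined}. By Lemma \ref{lem:reduced}, $\cB^\lambda_1$ is spanned by $X$ and, if $n=1$, by $S$. The left and right traces agree on both, so $\cB^\lambda$ is spherical.

The map $\cT\to\cB^\lambda$ is surjective and preserves traces. By Lemmas \ref{lem:graph} and \ref{lem:leaf}, each $X^{\otimes k}$ decomposes in $\cB^\lambda$ as a sum of vertices of $\Gamma$. These vertices are minimal and pairwise nonisomorphic, and they have nonzero trace. Hence $\cB^\lambda_k$ is a sum of matrix algebras, and on each of them $\tr$ is a nonzero multiple of the matrix trace. This proves (ii).

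For (iii), define $*$ to be antilinear reflection with $S^*=S$. The numbers $a$, $b$, and $\lambda$ are real, and $|A|=|\omega|=1$. Thus $\sigma_i^*=\sigma_i^{-1}$ and $\Br(S)^*=\Br(S)$, so the relations are preserved. The vertices of $\Gamma$ are self-adjoint idempotents with positive trace. The summand of $v\otimes X$ isomorphic to the predecessor of $v$ is therefore reached by a partial isometry, namely a positive multiple of $(v\otimes X)$ composed with a cup. So $\cB^\lambda_k$ has a basis of $*$-matrix units, indexed by pairs of walks in $\Gamma$, and the trace is positive definite.
\end{proof}

\section{Necessary Relations for a Well-Defined Jellyfish Algorithm}\label{sec:necessary}

We return to arbitrary parameters satisfying \eqref{eq:standing}. Rescaling $S$ by $c$ replaces $(a,b)$ by $(ca,c^2b)$. Replacing $q$ by $q^{-1}$ fixes $\delta$ and exchanges overcrossings with undercrossings.

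\begin{thm}\label{thm:necessary}
The jellyfish algorithm for $\cP(\omega,Y)$ is well defined if and only if, after rescaling $S$ and possibly replacing $q$ by $q^{-1}$, there is a sign $\lambda$ such that
\begin{enumerate}[label=(\roman*)]
\item $n,q,a,b,\lambda$ are as in a row of Table \ref{table},
\item $\omega=\lambda(-1)^nq^{n+1}$, and
\item $Y-\lambda\Br(S)$ is negligible in $\cT$.
\end{enumerate}
In that case, the quotient of $\cP(\omega,Y)$ by its negligible elements is $\cB^\lambda$.
\end{thm}

Condition (iii) is a finite system of linear equations, since there are finitely many reduced trains with $N+2$ endpoints.

In $\cT_{n+1}$, write $f=f^{(n)}\otimes X$ and $U=U_{n+1}=Se_nS$, and define
\[
z=f^{(n+1)}-\frac{[n]}{B}U .
\]

\begin{lem}\label{lem:z}
The element $z$ is an idempotent top element that commutes with $S$. It satisfies $\tr z=K$ and $\tr(zS)=-a[n]$.
\end{lem}

\begin{proof}
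Since $S$ is uncappable, $U$ is killed on both sides by every $e_i$, and hence so is $z$. By \eqref{eq:wenzl} and the $S^2$ relation,
\begin{equation}\label{eq:zS}
zS=Sz=S-\frac{[n]}{[n+1]}\Big(Se_nf+fe_nS+\frac abU\Big).
\end{equation}
Thus $z$ is a top element. Lemma \ref{lem:absorb} gives $zU=0$, so $z^2=z$. The traces follow from $\tr U=B$ and the fact that a closed train with one box is zero.
\end{proof}

\begin{lem}\label{lem:braided}
Suppose $\cP=\cP(\omega,Y)$ has $\cP_0\neq0$. Then there is a sign $\lambda$, equal to $1$ unless $a=0$, such that conditions (ii) and (iii) of Theorem \ref{thm:necessary} hold after possibly replacing $q$ by $q^{-1}$.
\end{lem}

\begin{proof}
The map $\cT\to\cP$ is surjective and preserves traces. As in the proof of Theorem \ref{thm:sufficient}, $\cP$ is spherical. Put $O=X\otimes S$, $x=zS$, and $y=zO$.

Let $W$ be the span of $z$ and $x$. It is a commutative algebra with unit $z$. Since $O=Y$ is a combination of trains, Lemma \ref{lem:absorb} gives $y\in W$. In particular $yz=y$, so $y^2=zO^2$. Hence
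\[
x^2=ax+bz,\qquad y^2=ay+bz,\qquad (y-x)(y+x-az)=0 .
\]
By isotopy, $E^\ell(U)=\cF(S)\cF^{-1}(S)=S^2$. Sphericality then gives
\[
\tr(UO)=\tr(S^3)=aB,\qquad \tr(f^{(n+1)}O)=0 .
\]
So $\tr y=-a[n]=\tr x$.

Let $\overline W$ be the quotient of $W$ by the radical of its trace form. It has dimension at most 2. Suppose $y-x\neq0$ in $\overline W$. This element has trace zero, but the ideal it generates is not contained in the kernel of the trace. That ideal therefore has dimension 2, so $y-x$ is invertible and $y=az-x$ in $\overline W$. Taking traces gives
\[
0=a(K+2[n])=a[2][n+1],
\]
so $a=0$. We have shown that $y=\lambda x$ in $\overline W$, where $\lambda=1$, or $\lambda=-1$ and $a=0$.

Next we compute $\tr(xy)=\tr(zSO)$ from \eqref{eq:zS}. We have $\tr(SO)=0$, since $E(O)=0$. Expand $f$ in $Se_nfO$ using \eqref{eq:clasp}. Every term caps a box except the one with $i=n-1$. The click relation gives $e_n\cdots e_1O=\omega e_nS$, so
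\[
\tr(Se_nfO)=(-1)^{n-1}\frac{\omega B}{[n]} .
\]
The mirror image of this computation gives $\tr(fe_nSO)=(-1)^{n-1}\omega^{-1}B/[n]$. Therefore
\[
\tr(xy)=(-1)^nb(\omega+\omega^{-1})-a^2[n],\qquad\text{while}\qquad \tr(x^2)=bK-a^2[n].
\]
Since $\tr(xy)=\lambda\tr(x^2)$, we get $\omega+\omega^{-1}=\lambda(-1)^n(u+u^{-1})$. After possibly inverting $q$, this is condition (ii).

By Lemma \ref{lem:Br}, the element $\Delta=O-\lambda\Br(S)$ is now uncappable. It therefore pairs to zero with every train that contains a cup. By Lemma \ref{lem:reduced}, the only reduced train with $N+2$ endpoints and no cup is $U$. So it remains to show that $\tr(U\Delta)=0$.

We can write $\Br(S)=\beta S\beta^{-1}$, where $\beta$ is a braid on $n+1$ strands. Each $\sigma_i$ acts on $W$ by the scalar $A$, so $z\Br(S)=x$. Hence $\tr(z\Delta)=\tr y-\lambda\tr x=0$. Also $\tr(f^{(n+1)}\Delta)=0$, because every Temperley--Lieb diagram contains a cup. By the definition of $z$, we conclude that $\tr(U\Delta)=0$.
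\end{proof}

\begin{lem}\label{lem:parameters}
Suppose $\cB^\lambda_0\neq0$. Then, after rescaling $S$, the parameters $n,q,a,b$ are as in a row of Table \ref{table}.
\end{lem}

\begin{proof}
We have $S\neq0$ because $B\neq0$. So $\omega^N=1$, which says that $\epsilon=\pm1$. If $q\neq\pm1$, this and \eqref{eq:standing} give
\begin{equation}\label{eq:h}
h\mid n(n+1),\qquad h>n+1 .
\end{equation}
In that case $n\geq2$, and $h\neq n+2$ because $n(n+1)\equiv2\pmod{n+2}$. Thus $[n+2]\neq0$ in all cases.

By Lemma \ref{lem:Z}(iii), every $Z_j$ is negligible in $\cT$. Pairing $Z_n$ with $S$, using Lemma \ref{lem:Z}(ii), gives the first equation below. Pairing $Z_{n+1}$ with $z$, using Lemmas \ref{lem:zeta} and \ref{lem:z}, gives the second:
\begin{equation}\label{eq:two}
(\epsilon-1)a=0,\qquad a^2[n][n+2]=b\,(u+\epsilon u^{-1})K .
\end{equation}
We also use the following observation. Suppose \eqref{eq:pr} holds, $n<j\le N$, and $\zeta_j(-p)\neq0$. Then the $Q$-arm has a null idempotent at depth at most $j$. Otherwise $\tr(Q_jZ_j)=\zeta_j(-p)\tr Q_j$ would be nonzero.

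\emph{Case 1: $K=0$.} Then $a=0$ and $q^{2n+2}=-1$. So $q\neq\pm1$ and $h$ divides $2n+2$. By \eqref{eq:h}, $h=2n+2$ and $n$ is even. After rescaling, this is the row $D_{n+2}$.

\emph{Case 2: $K\neq0$ and $\epsilon=-1$.} Then \eqref{eq:two} gives $a=0$ and $u=u^{-1}$. Since $[n+1]\neq0$, this forces $q=\pm1$, and then $n$ is odd. After rescaling we are in Type II. If $n\geq3$, then $\zeta_{n+2}\neq0$ by Lemma \ref{lem:values}(iv). By \eqref{eq:linear}, $n+1=k(n-1)$ for some $k\le2$, so $n=3$. Thus $n\in\{1,3\}$.

In the remaining cases $K\neq0$ and $\epsilon=1$. Then \eqref{eq:two} gives $a^2/b=K^2/([n][n+2])$, so after rescaling we are in Type I.

\emph{Case 3: $q=\pm1$.} Here $n$ is even. If $n\geq4$, then $\zeta_{n+3}(-p)\neq0$ by Lemma \ref{lem:values}(iii). By \eqref{eq:linear}, $n+2=k(n-2)$ for some $k\le3$. Thus $n\in\{2,4,6\}$.

\emph{Case 4: $q\neq\pm1$.} If $h=n+3$, then \eqref{eq:h} gives $n=3$ and $h=6$, and so $\epsilon=-1$. Hence $[n+3]\neq0$, and $\zeta_{n+2}(-p)\neq0$ by Lemma \ref{lem:values}(ii). Since $\tr Q_{n+1}=K\neq0$, equation \eqref{eq:typeI} gives
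\[
[2]^2K=[n+2].
\]
This equation is preserved by Galois conjugation and by $q\mapsto-q$, so it also holds at $q=e^{\pi i/h}$. At that value the numbers
\[
[1],\ \dots,\ [n],\qquad \frac{[n]}{[2]},\qquad \frac{[n+2]}{[2]},\quad \frac{[n+2]}{[2]^2}
\]
are positive. They form an eigenvector, with eigenvalue $2\cos(\pi/h)$, of the tree with three legs of lengths $n-1$, $1$, and $2$. This tree is therefore a Dynkin diagram with Coxeter number $h$. So $(n,h)$ is one of $(2,8)$, $(3,12)$, $(4,18)$, and $(5,30)$. Only $(3,12)$ and $(5,30)$ satisfy \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Suppose the algorithm is well defined. Lemma \ref{lem:braided} gives (ii) and (iii), with $\lambda=1$ unless $a=0$. The quotient of $\cP(\omega,Y)$ by its negligible elements is then a nonzero quotient of $\cB^\lambda$. So $\cB^\lambda_0\neq0$, and Lemma \ref{lem:parameters} gives (i). A nonzero quotient of $\cB^\lambda$ has negligible kernel, so by Theorem \ref{thm:sufficient}(ii) it equals $\cB^\lambda$.

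Conversely, assume (i), (ii), and (iii). By Theorem \ref{thm:sufficient}, $\cB^\lambda$ is nonzero and $Y=\lambda\Br(S)$ holds in it. So $\cB^\lambda$ is a quotient of $\cP(\omega,Y)$, and $\cP(\omega,Y)_0\neq0$.
\end{proof}

We finish with the consequence at index 4. The $\tE_7$ line below is due to Molander \cite{Mol26}.

\begin{cor}\label{cor:affineE}
Up to isomorphism, there are exactly two unshaded subfactor planar algebras with principal graph $\tE_6$, one with principal graph $\tE_7$, and one with principal graph $\tE_8$. Each is presented by a self-adjoint U.C.C.S. generator $S\in\cP_n$, the loop value $2$, and the following two relations.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
\tE_6&n=3&S^2=4f^{(3)}&X\otimes S=\pm\Br(S)\\
\tE_7&n=4&S^2=S+6f^{(4)}&X\otimes S=\Br(S)\\
\tE_8&n=6&S^2=S+12f^{(6)}&X\otimes S=\Br(S)
\end{array}
\]
In each case the jellyfish algorithm is well defined.
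\end{cor}

\begin{proof}
Existence and well-definedness are Theorem \ref{thm:sufficient} with $q=1$. Conversely, let $\cQ$ be an unshaded subfactor planar algebra with one of these principal graphs. Its loop value is 2, and the traces of its minimal projections form the Perron--Frobenius eigenvector. These traces are at least 1, so the root is the end of a longest leg, which has length $n-1$. Hence $f^{(n)}=P+Q$ for minimal projections $P$ and $Q$ whose traces $p$ and $r$ are those given by Table \ref{table}.

Put $S=rP-pQ$, so that $S^2=(r-p)S+prf^{(n)}$. Both partial traces of $S$ are multiples of the minimal projection $f^{(n-1)}$, and both have trace zero. So $S$ is U.C.C.S. Since $\dim\cQ_n$ exceeds the dimension of the Temperley--Lieb algebra by one, $S$ spans the space of U.C.C.S. elements of $\cQ_n$. In particular, $S$ is an eigenvector of $\cF$.

The map $\cT_k\to\cQ_k$ preserves traces, so its kernel is negligible. By Lemma \ref{lem:graph}, $\dim\bT_k=\dim\cQ_k$. Hence trains span $\cQ$; compare \cite{BP14}. Thus $\cQ$ is a quotient of some $\cP(\omega,Y)$, and it has no negligible elements. Theorem \ref{thm:necessary} gives $\cQ\cong\cB^\lambda$, by an isomorphism that fixes $S$ and so respects adjoints.

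Finally, for $\tE_6$ the click acts by $-\lambda$ on the line of U.C.C.S. 3-boxes. So the two signs give nonisomorphic planar algebras.
\end{proof}

\begin{thebibliography}{BPMS12}

\bibitem[Big10]{Big10} S. Bigelow, Skein theory for the $ADE$ planar algebras, \emph{J. Pure Appl. Algebra} 214 (2010), 658--666.

\bibitem[BN11]{BN11} J. Bichon and S. Natale, Hopf algebra deformations of binary polyhedral groups, \emph{Transform. Groups} 16 (2011); arXiv:0907.1879.

\bibitem[BP14]{BP14} S. Bigelow and D. Penneys, Principal graph stability and the jellyfish algorithm, \emph{Math. Ann.} 358 (2014); arXiv:1208.1564.

\bibitem[BPMS12]{BPMS12} S. Bigelow, S. Morrison, E. Peters, and N. Snyder, Constructing the extended Haagerup planar algebra, \emph{Acta Math.} 209 (2012); arXiv:0909.4099.

\bibitem[FK97]{FK97} I. Frenkel and M. Khovanov, Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$, \emph{Duke Math. J.} 87 (1997).

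\bibitem[GHJ89]{GHJ89} F. Goodman, P. de la Harpe, and V. Jones, \emph{Coxeter Graphs and Towers of Algebras}, Springer, 1989.

\bibitem[Haj14]{Haj14} M. Hajij, The colored Kauffman skein relation and the head and tail of the colored Jones polynomial, arXiv:1401.4537.

\bibitem[Jon99]{Jon99} V. Jones, Planar algebras, I, arXiv:math/9909027.

\bibitem[Jon12]{Jon12} V. Jones, Quadratic tangles in planar algebras, \emph{Duke Math. J.} 161 (2012).

\bibitem[KO02]{KO02} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the $ADE$ classification of $\mathfrak{sl}_2$ conformal field theories, \emph{Adv. Math.} 171 (2002).

\bibitem[Mol24]{Mol24} M. Molander, Skein theory for affine $A$ subfactor planar algebras, arXiv:2410.05519.

\bibitem[Mol25]{Mol25} M. Molander, Ph.D. thesis, University of California, Santa Barbara, 2025, as cited in \cite{Mol26}.

\bibitem[Mol26]{Mol26} M. Molander, A well-defined jellyfish algorithm for the affine $E_7$ subfactor planar algebra, arXiv:2601.09003.

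\bibitem[Mor17]{Mor17} S. Morrison, A formula for the Jones--Wenzl projections, arXiv:1503.00384.

\bibitem[MPS10]{MPS10} S. Morrison, E. Peters, and N. Snyder, Skein theory for the $D_{2n}$ planar algebras, \emph{J. Pure Appl. Algebra} 214 (2010); arXiv:0808.0764.

\bibitem[Pen15]{Pen15} D. Penneys, Chirality and principal graph obstructions, \emph{Adv. Math.} 273 (2015); arXiv:1307.5890.

\bibitem[Pop94]{Pop94} S. Popa, Classification of amenable subfactors of type II, \emph{Acta Math.} 172 (1994).

\bibitem[Sny13]{Sny13} N. Snyder, A rotational approach to triple point obstructions, \emph{Anal. PDE} 6 (2013); arXiv:1207.5090.

\bibitem[Wen87]{Wen87} H. Wenzl, On sequences of projections, \emph{C. R. Math. Rep. Acad. Sci. Canada} 9 (1987).

\bibitem[Yam92]{Yam92} S. Yamada, A topological invariant of spatial regular graphs, in \emph{Knots 90}, de Gruyter, 1992.

\end{thebibliography}

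\end{document}
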